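\documentclass[11pt,reqno]{amsart}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{font={\upshape}, label=(\alph*), leftmargin=*}
\setlist[it			emize]{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\mac}{\mathcal}
\newcommand{\vep}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}
\title[Dense highly connected subgraphs]{Dense highly connected subgraphs in graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph with chromatic number $\chi$ has a subgraph of minimum degree at least $\chi-1$. We study how much of this density survives when the subgraph must be $(k+1)$-connected. As $\chi/k\to\infty$, there is always such a subgraph with average degree at least $\chi-1-(\frac12+o(1))k$, and one with at least $\chi-(1+o(1))k^2/\chi$ vertices. The constants $\frac12$ and $1$ are best possible. Earlier bounds, due to Mader and to Nguyen, lose about $2k$ and $k$ respectively.

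We also prove that if $\chi>4k$, then some $(k+1)$-connected subgraph has both edge-connectivity and chromatic number at least $\chi-2k$.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple. We write $\abs{G}$ for the number of vertices of a graph $G$, and $\chi(G)$ for its chromatic number. We call $G$ \emph{$(k+1)$-connected} if $\abs{G}\ge k+2$ and $G\setminus X$ is connected whenever $\abs{X}\le k$. For $n\ge1$, let $[n]:=\{1,\ldots,n\}$.

A minimal subgraph with chromatic number $\chi$ has at least $\chi$ vertices and minimum degree at least $\chi-1$. By a theorem of Dirac~\cite{dirac} it is $(\chi-1)$-edge-connected. However, it may have a cutset of size two. How much of each of these properties must be given up to obtain a $(k+1)$-connected subgraph? The following is known for graphs with chromatic number $\chi>4k$.

\begin{itemize}
\item \emph{Chromatic number.} Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{aksst} showed that it can be kept large, and that a loss of about $k$ can be necessary. After work in~\cite{cpst,ptt,gn}, Nguyen~\cite{nguyen} found a $(k+1)$-connected subgraph with chromatic number at least $\chi-2k+2$. Polavarapu~\cite{pola} extended this to all $\chi>3k$, settling a conjecture of Thomassen.

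\item \emph{Average and minimum degree.} Mader's theorem~\cite{mader}, in the form of~\cite[Theorem 1.4.3]{diestel}, gives a $(k+1)$-connected subgraph with average degree more than $\chi-1-2k$. The proof there gives minimum degree more than $(\chi-1)/2$.

\item \emph{Order.} Nguyen's subgraph has more than $\chi-k$ vertices. Under a hypothesis on average degree, the corresponding problem was solved by Carmesin~\cite{carmesin} and Krone~\cite{krone}. In that setting a loss of about $k$ cannot be avoided.
\end{itemize}

Our main result gives the asymptotically optimal answer for average degree and for order.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer, let $0<\vep\le1$, and let $G$ be a graph with chromatic number $\chi\ge100k/\vep^3+1$. Then $G$ has $(k+1)$-connected induced subgraphs $H_1,H_2$, each with chromatic number at least $\chi-4k/\vep$, such that
\begin{enumerate}
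\item $H_1$ has average degree at least $\chi-1-(\frac12+\vep)k$, and minimum degree more than $(\chi-1)/2$; and
\item $H_2$ has maximum degree at least $\chi-1-(1+\vep)k^2/\chi$, and so $\abs{H_2}\ge\chi-(1+\vep)k^2/\chi$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:lower} shows that neither $\frac12$ nor $1$ can be lowered. In particular, for fixed even $k$ and $\chi\to\infty$, the largest average degree that can be guaranteed is $\chi-1-k/2+o(1)$.

Our second result finds one subgraph that keeps all the properties listed at the start, up to a loss of $2k$. Its edge-connectivity remains large after deleting a few vertices.

\begin{theorem}\label{thm:edge}
Let $k\ge1$ be an integer, and let $G$ be a graph with chromatic number $\chi>4k$. Then $G$ has a $(k+1)$-connected induced subgraph $H$ with $\chi(H)\ge\chi-2k+1$, such that $H\setminus X$ is $(\chi-2k-\abs{X})$-edge-connected for every set $X$ of fewer than $k$ vertices. In particular, $H$ has minimum degree at least $\chi-2k$.
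\end{theorem}

These theorems fall short of settling the central problem of the area, which is to find the exact loss in the chromatic number itself. They do not improve the bound of~\cite{nguyen,pola} on that quantity. For minimum degree and edge-connectivity, we show only that the optimal loss lies between $k$ and $2k$.

\section{Templates and renaming colors}

We use the templates introduced by Chudnovsky, Penev, Scott, and Trotignon~\cite{cpst} and developed by Gir\~ao and Narayanan~\cite{gn} and Nguyen~\cite{nguyen}. The plan of taking a minimal obstruction, and coloring the heavier side of a cutset first, comes from those papers.

Fix a set $\mac C$ of $q$ colors and a real number $D>0$. A \emph{template} $T=(S,c,F)$ on a graph $G$ consists of
\begin{itemize}
\item a set $S\subseteq V(G)$ of \emph{precolored} vertices, with a proper coloring $c\colon S\to\mac C$ of $G[S]$; and
\item a set $F(v)\subseteq\mac C$ of \emph{forbidden} colors for each \emph{uncolored} vertex $v\in V(G)\setminus S$.
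\end{itemize}
A \emph{solution} of $T$ is a proper coloring $\phi\colon V(G)\to\mac C$ that extends $c$ and has $\phi(v)\notin F(v)$ for all $v\notin S$. We call $T$ \emph{solvable} if it has a solution. Templates restrict to induced subgraphs in the obvious way. For $Z\subseteq\mac C\setminus c(S)$, let $T-Z$ be obtained by removing $Z$ from every set $F(v)$.

A precolored vertex has \emph{weight} $1$, and an uncolored vertex $v$ has weight $\abs{F(v)}/D$. Let $w_T(A)$ be the total weight of $A\subseteq V(G)$, and let $w(T):=w_T(V(G))$. The \emph{weight} of a color $a$ is
\[\abs{\{v\in S:c(v)=a\}}+\abs{\{v\notin S:a\in F(v)\}}/D,\]
so the weights of the colors also sum to $w(T)$. A color is \emph{active} if its weight is positive, and \emph{light} if its weight lies strictly between $0$ and $1$. Thus a light color is used on no precolored vertex and is forbidden at fewer than $D$ vertices. We call $T$ \emph{reduced} if it has no light colors. A reduced template has at most $w(T)$ active colors.

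Coloring all uncolored vertices with inactive colors shows that
\begin{equation}\label{eq:chi}
\text{if $T$ is unsolvable and has $h$ active colors, then $\chi(G)\ge q-h+1$.}
\end{equation}

The next lemma lets us ignore colors that are forbidden at few vertices. It uses the permutation of color classes familiar from proofs of Dirac's theorem. It allows $D$ to be close to $q$, whereas the templates in~\cite{nguyen} have $D=k$.

\begin{lemma}\label{lem:rename}
Let $T=(S,c,F)$ be a template, and let $Z\subseteq\mac C\setminus c(S)$ be such that $T-Z$ is solvable. For $j\ge1$, let $n_j$ be the number of active colors of $T$ that are outside $Z$ or are forbidden at $j$ or more vertices. Suppose that $n_j+j\le q$ whenever some color in $Z$ is forbidden at exactly $j\ge1$ vertices. Then $T$ is solvable.

In particular, this applies if, for some $b$, there are at most $q-b$ active colors and each color in $Z$ is forbidden at no more than $b$ vertices.
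\end{lemma}

\begin{proof}
We may assume that every color in $Z$ is active. Let $\phi$ be a solution of $T-Z$. Let $U$ consist of $Z$ and the inactive colors of $T$. Write $Z=\{a_1,\ldots,a_s\}$, where $a_i$ is forbidden at $j_i$ vertices and $j_1\ge\cdots\ge j_s$. Then $q-\abs U+i\le n_{j_i}\le q-j_i$, so $(i-1)+j_i<\abs U$.

We can therefore choose distinct $b_1,\ldots,b_s\in U$ in turn, such that $\phi$ does not use $b_i$ on any vertex where $a_i$ is forbidden. Let $\pi$ be a permutation of $\mac C$ that fixes every color outside $U$ and has $\pi(b_i)=a_i$ for all $i$. Then $\pi\circ\phi$ is a solution of $T$. This proves Lemma~\ref{lem:rename}.
\end{proof}

\section{Edge-connectivity}

We begin with Theorem~\ref{thm:edge}, which needs only Lemma~\ref{lem:rename}. With $D$ close to $q$, a cut of almost $q$ edges costs no more than one precolored vertex. So vertex cuts and edge cuts can be handled together.

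\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $q:=\chi-1$ and $D:=q-2k\ge2k$. The empty template on $G$ is unsolvable. So we may choose an induced subgraph $H$, with $\abs H$ minimum, that has an unsolvable reduced template $T=(S,c,F)$ with $w(T)<2k$. At most $2k-1$ colors are active. Hence~\eqref{eq:chi} gives $\chi(H)\ge\chi-2k+1$, and in particular $\abs H\ge k+2$.

\begin{claim}\label{claim:mixed}
Let $(A,X,B)$ be a partition of $V(H)$ with $A,B$ nonempty. Let $x:=\abs X$, and let $e$ be the number of edges between $A$ and $B$. Then $x+e>D$ or $x+e/D>k$.
\end{claim}

\begin{proof}
Suppose that $x+e\le D$ and $x+e/D\le k$. By symmetry we may assume that $w_T(B)<k$.

Let $T_1$ be obtained by restricting $T$ to $A\cup X$ and then, for each $u\in S\cap B$, forbidding $c(u)$ at the uncolored neighbors of $u$ in $A\cup X$. Each such $u$ has at most $x+e\le D$ neighbors there, so no color gains weight. By the minimality of $H$, removing the light colors from $T_1$ leaves a solvable template. Since $T_1$ has at most $2k-1<q-D$ active colors, Lemma~\ref{lem:rename} gives a solution $\phi_1$ of $T_1$.

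Define a template $T_2$ on $H[B\cup X]$ as follows. Precolor $X$ by $\phi_1$ and $S\cap B$ by $c$; this is proper by the choice of $T_1$. At each $v\in B\setminus S$, forbid $F(v)$ and the colors that $\phi_1$ gives to the neighbors of $v$ in $A$. Then
\[w_{T_2}(B)<k+e/D\quad\text{and}\quad w(T_2)<k+e/D+x\le2k.\]
Let $Z$ be the set of light colors of $T_2$. By minimality, $T_2-Z$ is solvable. We check that $n_j+j\le q$ in Lemma~\ref{lem:rename} for every integer $j$ with $1\le j<D$.

Let $y$ be the number of colors counted by $n_j$ that are not in $\phi_1(X)$, so that $n_j\le x+y$. Each of these $y$ colors has weight at least $j/D$, all of it on $B$. Those that are inactive in $T$ get all their weight from the $e$ edges between $A$ and $B$. Therefore
\[y\le2k-1+\frac ej\qquad\text{and}\qquad y<\frac{kD+e}{j}.\]
Note that $x+2e/D\le k+1$, and that $3k+D/2\le q$ because $D\ge2k$.
\begin{itemize}
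\item If $1\le j\le D/2$, then $n_j+j\le x+2k-1+e/j+j$. The right side is convex in $j$. It is at most $D+2k=q$ at $j=1$, and at most $3k+D/2\le q$ at $j=D/2$.
\item If $D/2\le j<D$, then $n_j+j<x+(kD+e)/j+j$. The right side is again convex. It is at most $3k+1+D/2\le q+1$ at $j=D/2$, and at most $2k+D=q$ at $j=D$. As $n_j+j$ is an integer, it is at most $q$.
\end{itemize}

So $T_2$ has a solution $\phi_2$, which agrees with $\phi_1$ on $X$. Consider an edge $uv$ with $u\in A$ and $v\in B$. If $v\notin S$, then its ends get different colors by the definition of $T_2$. If $v\in S$, the same follows from the definition of $T_1$, or from the properness of $c$ when $u\in S$. Hence $\phi_1\cup\phi_2$ is a solution of $T$, a contradiction. This proves Claim~\ref{claim:mixed}.
\end{proof}

Taking $e=0$ in Claim~\ref{claim:mixed} shows that $H$ is $(k+1)$-connected. If $x\le k-1$, then either outcome of the claim gives $e\ge D-x+1=\chi-2k-x$. This proves Theorem~\ref{thm:edge}.
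\end{proof}

\section{Average degree and order}

The bound $w(T)<2k$ above has two sources: $k$ for the cutset, and $k$ for what the lighter side inherits. To reach the optimal constants we must halve it.

Call a precolored vertex \emph{private} if its color is used on no other precolored vertex and is forbidden nowhere. By Lemma~\ref{lem:rename}, a private vertex can only be an obstacle if its degree is close to $q$. We can therefore afford many private vertices. When the lighter side inherits a significant weight, we precolor the whole cutset with new colors before coloring either side. The cutset then adds only private vertices to both sides.

\subsection{The main lemma}

\begin{lemma}\label{lem:main}
Let $k,q\ge1$ be integers, let $0<\delta\le1$, and let $N:=2k/\delta$. Suppose that $D\ge k$ and $q\ge N+k+D$. Then every graph $G$ with $\chi(G)>q$ has a $(k+1)$-connected induced subgraph $H$ with $\chi(H)\ge q+1-N$, together with a template $T=(S,c,F)$ on $H$ and a set $P\subseteq S$, such that
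\begin{enumerate}
\item $\abs S\le N$ and $w_T(V(H)\setminus P)\le(1+\delta)k$;
\item every $v\in V(H)\setminus S$ has degree at least $q-\abs{F(v)}\ge q-N$;
\item every vertex in $P$ has degree more than $q-N$; and
\item every vertex in $S\setminus P$ has degree more than $D$.
\end{enumerate}
Here degrees are taken in $H$.
\end{lemma}

\begin{proof}
Given a template $T$ on a graph with vertex set $V$, and a set $P$ of private vertices, define
\[\cost(A):=w_T(A\setminus P)+\delta\abs{A\cap P}\qquad\text{for }A\subseteq V.\]
Say that $T$ is \emph{cheap}, with \emph{certificate} $P$, if
\[w_T(V\setminus P)\le(1+\delta)k\qquad\text{and}\qquad\cost(V)\le2k.\]
A cheap template has $w(T)\le\cost(V)/\delta\le N$. It stays cheap when we restrict it or remove its light colors.

The empty template on $G$ is reduced, cheap, and unsolvable. Choose an induced subgraph $H$, with $\abs H$ minimum, that has a reduced cheap unsolvable template $T=(S,c,F)$. Let $P$ be a certificate. Then (a) holds, and $T$ has at most $N$ active colors. So $\chi(H)\ge q+1-N$ by~\eqref{eq:chi}, and hence $\abs H\ge k+2$.

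\begin{claim}\label{claim:min}
On a proper induced subgraph of $H$, every cheap template with at most $N+k$ active colors is solvable.
\end{claim}

\begin{proof}
After its light colors are removed, the template is solvable by the minimality of $H$. Since $N+k\le q-D$, Lemma~\ref{lem:rename} applies with $b=D$.
\end{proof}

\begin{claim}\label{claim:deg}
Statements \textup{(b)}, \textup{(c)}, and \textup{(d)} hold.
\end{claim}

\begin{proof}
Let $v\notin S$. By Claim~\ref{claim:min}, the restriction of $T$ to $H\setminus v$ has a solution. It does not extend to $v$, so $\deg(v)+\abs{F(v)}\ge q$. Also $\abs{F(v)}\le N$, since every forbidden color is active. This proves (b).

Now let $u\in S$. Let $T'$ be obtained by restricting $T$ to $H\setminus u$ and forbidding $c(u)$ at the uncolored neighbors of $u$. Then $T'$ is unsolvable and has at most $N$ active colors.

Suppose that $u\in P$. Then $T'-\{c(u)\}$ is a restriction of $T$, and so is solvable. The color $c(u)$ is forbidden at no more than $\deg(u)$ vertices in $T'$. Hence Lemma~\ref{lem:rename} implies $\deg(u)>q-N$, proving (c).

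Suppose that $u\notin P$ and $\deg(u)\le D$. Passing to $T'$ removes weight $1$ from outside $P$ and adds weight at most $1$. The vertices of $P$ stay private, because $c(u)\notin c(P)$. So $T'$ is cheap, contrary to Claim~\ref{claim:min}. This proves (d).
\end{proof}

It remains to show that $H$ is $(k+1)$-connected. Suppose not. Then there is a partition $(A,X,B)$ of $V(H)$ with $\abs X\le k$, with $A,B$ nonempty, and with no edges between $A$ and $B$. By symmetry we may assume that $\cost(B)\le k$.

\begin{claim}\label{claim:small}
$w_T(B\setminus P)<\delta k$.
\end{claim}

\begin{proof}
Suppose not. At least $q-N\ge k$ colors are inactive. Obtain $T'$ from $T$ by precoloring the vertices of $X\setminus S$ with distinct inactive colors. Then $T'$ has at most $N+k$ active colors, and every vertex of $P':=P\cup(X\setminus S)$ is private in $T'$. The weight outside $P'$ is at most $w_T(V(H)\setminus P)\le(1+\delta)k$.

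With respect to $T'$ and $P'$, the cost of $A\cup X$ is at most
\[2k-w_T(B\setminus P)+\delta\abs{X\setminus S}\le2k.\]
The cost of $B\cup X$ is at most $k+\abs X\le2k$. So the restrictions of $T'$ to these two sets are cheap, and both are solvable by Claim~\ref{claim:min}. Their solutions agree on $X$ and combine to a solution of $T$, a contradiction.
\end{proof}

Let $T_1$ be obtained by restricting $T$ to $A\cup X$ and forbidding all of $c(S\cap B)$ at every vertex of $X\setminus S$. It has at most $N$ active colors. Let $Z:=c(P\cap B)$.

The template $T_1-Z$ is cheap with certificate $P\setminus B$. Indeed, these vertices stay private, and each vertex of $(S\setminus P)\cap B$ is replaced by weight at most $k/D\le1$. So $T_1-Z$ is solvable by Claim~\ref{claim:min}. In $T_1$, each color of $Z$ is used on no precolored vertex and is forbidden at no more than $k\le q-N$ vertices. Thus Lemma~\ref{lem:rename} gives a solution $\phi_1$ of $T_1$.

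Let $T_2$ be the template on $H[B\cup X]$ that agrees with $T$ on $B$ and precolors $X$ by $\phi_1$. Its precoloring is proper by the choice of $T_1$, and it has at most $N+k$ active colors. No color of $Z$ appears on $X$, so the vertices of $P\cap B$ are private in $T_2$. By Claim~\ref{claim:small}, the weight of $T_2$ outside $P\cap B$ is less than $\delta k+k$. Its total cost with respect to $P\cap B$ is at most $k+\abs X\le2k$.

So $T_2$ is cheap, and has a solution $\phi_2$ by Claim~\ref{claim:min}. Then $\phi_1\cup\phi_2$ is a solution of $T$, a contradiction. This proves Lemma~\ref{lem:main}.
\end{proof}

\subsection{Finishing the proof}

The two parts of Theorem~\ref{thm:main} come from two choices of $D$. A precolored vertex of degree $d$ lowers the degree sum, relative to degree $q$, by $q-d$ if it is kept and by $d$ if it is deleted. This suggests $D=q/2$ for the average degree, and explains the constant $\frac12$.

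\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:=\chi-1$, $\delta:=\vep/2$, and $N:=4k/\vep$. Since $q\ge100k/\vep^3$, we have
\[N\le\frac{\vep q}{25},\qquad k\le\frac{q}{100},\qquad\frac{N^2}{q}\le\frac{4\vep k}{25}.\]
Hence Lemma~\ref{lem:main} applies with $D=q/2$ and with $D=k$. Each resulting subgraph has chromatic number, and so order, at least $q+1-N=\chi-4k/\vep$.

First take $D=q/2$, and let $H_1,T,P$ be given by the lemma. By (b), (c), and (d), every degree in $H_1$ exceeds $q/2$. Moreover, $q-\deg(v)\le D\cdot w_T(\{v\})$ for every $v\notin P$. For uncolored $v$ this is (b), and for $v\in S\setminus P$ it follows from (d) because $q-D=D$. Together with (a) and (c), this gives
\[\sum_{v\in V(H_1)}(q-\deg(v))\le\frac q2(1+\delta)k+N^2\le\left(\frac12+\frac\vep4+\frac{4\vep}{25}\right)kq.\]
Since $\abs{H_1}\ge(1-\vep/25)q$, the average degree of $H_1$ is at least
\[q-\frac{\frac12+0.41\vep}{1-0.04\vep}\,k\ge q-\left(\frac12+\vep\right)k.\]
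This proves the first part.

Now take $D=k$, and let $H_2$ and $T=(S,c,F)$ be given by the lemma. By (a), we have $\sum_{v\notin S}\abs{F(v)}\le(1+\delta)k^2$, and there are at least $\chi-2N\ge(1-2\vep/25)\chi$ uncolored vertices. So some uncolored vertex $v$ has
\[\abs{F(v)}\le\frac{1+\vep/2}{1-2\vep/25}\cdot\frac{k^2}{\chi}\le(1+\vep)\frac{k^2}{\chi}.\]
By (b), its degree is at least $\chi-1-(1+\vep)k^2/\chi$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

As in~\cite{aksst}, we attach a gadget to every suitable set of at most $k$ vertices. The difference is that each color may now be shared among several attachment vertices, as in the construction of Haj\'os.

Let $n\ge1$ and $1\le t\le k$ be integers, and let $p:=\floor{k/t}$. Define a graph $J$ as follows. Take a clique $Q$ on $n$ vertices, partitioned into sets $Q_1,\ldots,Q_t$ of size at most $\ceil{n/t}$. For each $i\in[p]$ and $j\in[t]$, add a vertex $x_{ij}$ whose neighborhood is $Q_j$.

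\begin{proposition}\label{prop:lower}
There is a graph with chromatic number $n+p$ in which every $(k+1)$-connected subgraph is isomorphic to a subgraph of $J$.
\end{proposition}

\begin{proof}
Let $q:=n+p-1$, and let $G_0$ consist of $pt\binom qp$ disjoint copies of $K_p$. For each injection $\iota\colon[p]\times[t]\to V(G_0)$ whose image is stable, add a new copy of $J$ and identify each $x_{ij}$ with $\iota(i,j)$. Call the resulting graph $G$.

Suppose that $G$ has a proper $q$-coloring. Some $pt$ copies of $K_p$ receive the same set of colors $\{a_1,\ldots,a_p\}$. Index these copies by $[p]\times[t]$, and let $\iota(i,j)$ be the vertex of color $a_i$ in the copy with index $(i,j)$. In the corresponding copy of $J$, every vertex of $Q$ has a neighbor of each color $a_i$. This leaves only $n-1$ colors for $Q$, a contradiction. So $\chi(G)\ge n+p$, and by deleting vertices we may arrange equality.

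The components of $G_0$ have at most $k$ vertices. So every $(k+1)$-connected subgraph of $G$ meets some copy of $Q$. The subgraph stays connected when the $pt\le k$ attachment vertices of that copy are deleted, and hence lies within the corresponding copy of $J$. This proves Proposition~\ref{prop:lower}.
\end{proof}

Let $\chi:=n+p$, and let $H$ be a $(k+1)$-connected subgraph of the graph in Proposition~\ref{prop:lower}. Three choices of $t$ give the lower bounds stated in the introduction.

\begin{itemize}
\item \emph{Average degree.} Let $k\ge2$, $t=2$, and $n>2k$. Suppose that $H$ has $a\ge1$ vertices in $Q$ and $b\le k$ other vertices. Then
\[2\abs{E(H)}\le a(a-1)+b(n+1)=(n-1)(a+b)+2b-a(n-a).\]
If $a<n$, then $a(n-a)\ge n-1\ge2b$. So in every case the average degree of $H$ is less than
\[n-1+2k/n=\chi-1-\floor{k/2}+2k/n.\]

\item \emph{Order.} Let $t$ divide $k$, and let $n=tk$. Each $x_{ij}$ has degree $k$ in $J$, so it does not belong to $H$. Thus $\abs H\le n=\chi-k^2/n<\chi-k^2/\chi$. The ratio $\chi/k$ exceeds $t$, which can be arbitrarily large.

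\item \emph{Minimum degree.} Let $t=1$. If $H$ contains some $x_{i1}$, then that vertex has degree at most $n$. Otherwise $H$ lies within $Q$. So $H$ has minimum degree at most $n=\chi-k$.
\end{itemize}

\section{Additional remarks}

First, the order of magnitude $k^2/\chi$ in Theorem~\ref{thm:main}(b) can already be extracted from the templates of~\cite{nguyen}, although it is not stated there. Averaging over the uncolored vertices gives a loss of $(2+o(1))k^2/\chi$. Private vertices are what bring the constant down to its optimal value.

Second, Theorem~\ref{thm:main} needs $\chi/k$ to be large, while Proposition~\ref{prop:lower} applies throughout. This suggests the following.

\begin{conjecture}
For all integers $n\ge k\ge1$, every graph with chromatic number more than $n+k^2/n$ has a $(k+1)$-connected subgraph with more than $n$ vertices.
\end{conjecture}

For $n=2k$, this would be a sharp chromatic version of Carmesin's theorem~\cite{carmesin}, with threshold $\frac52k$. For $n=k$, it says that graphs with no $(k+1)$-connected subgraph are $2k$-colorable. Bonnet et al.~\cite{bonnet} proved this for $k=2$.

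Finally, we expect that the loss in minimum degree in Theorem~\ref{thm:edge} can be reduced from $2k$ to $(1+o(1))k$ as $\chi/k\to\infty$. Lemma~\ref{lem:main} does not give this, because a private vertex may have degree as low as about $q-2k/\delta$. In the example with $t=1$, the vertices responsible for the loss all have different colors. So an improvement would have to force repeated colors on cutsets.

\end{document}
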